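# On the Capacity and the Optimal Rings of Complex AWGN Channels Under Amplitude and Nonlinear Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**—A complex *additive white Gaussian noise* (AWGN) channel is studied under an average power constraint $P_a$, an amplitude constraint $A$ and a delivered power constraint $\mathbb E[g(|\mathbf x|)]\ge P_d$, where $g$ is an even polynomial of degree $2d\ge4$. Varasteh, Rassouli and Clerckx proved that the last constraint costs no capacity when $A=\infty$, and that the optimal input lies on finitely many rings when $A<\infty$. Both statements are sharpened here. The capacity is determined up to $O(e^{-cA^2})$, for demands up to any fixed fraction below one of the largest feasible demand. If $P_d$ is fixed and exceeds the power delivered by a Gaussian input, the capacity loss has order $A^{2-2d}$, and its first two terms are obtained. The number of rings is $\Theta(A^2)$. When the delivered power constraint is active, the constant and the radial distribution of the rings are found in the limit of high *signal-to-noise ratio* (SNR). Above an explicit SNR threshold, the outer rings form a cascade with explicit radii and probability exponents.

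## I. Introduction

In *simultaneous wireless information and power transfer* (SWIPT), one signal feeds both a decoder and an energy harvester. Since the harvester is nonlinear, the delivered power depends on moments of the input beyond the second.

Varasteh, Rassouli and Clerckx [1] modelled this power by a polynomial in the squared amplitude. Their main theorem states that, with unlimited amplitude, the capacity is $\ln(1+P_a/2)$ for every demand. For a finite amplitude they showed, extending [2], [3], that the optimal input is supported on finitely many rings. Related harvester models are treated in [4], [5]. In [5], the optimizer is observed numerically to resemble a truncated Gaussian with extra mass at the peak. These works determine neither the asymptotic capacity loss nor the number of mass points.

More is known without the harvester. For the real channel with fixed average power, the loss due to the amplitude constraint is $e^{-\Theta(A^2)}$ [6]. Upper bounds $O(A^2)$ on the support size are given in [7]. Under an amplitude constraint alone, lower bounds of orders $A\sqrt{\ln A}$ and $A^{4/3}$ are proved in [8], [9], and the exact $A^{4/3}$ law in [10], [11]. An average power proportional to $A^2$ is treated in [12].

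In all of those problems the Lagrangian cost is constant or quadratic. An active delivered power constraint makes it nonconvex, with a maximum inside the input disc, and the answers change. Our contributions are as follows.

- First, we express the capacity, with exponentially small error, as a minimum over two real variables. This gives the sharp rate of convergence to the limit in [1].
- Second, we show that the number of rings has order exactly $A^2$.
- Third, we locate the outer rings and identify a phase transition in the SNR.
- Fourth, we find the constant in the ring count, and the density of the rings, at high SNR.

Several tools are borrowed. Counting mass points through zeros of entire functions follows [7], and the trigonometric lower bounds adapt ideas of [8], [9], [13]. The capacity converse is a duality bound in the sense of [14]. For real channels, an unnormalized entropy functional, total positivity, quadrature identities and interpolation costs are used in [10]–[12]. We prove the versions needed here.

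*Organization*: Section II defines the problem, Section III states the results and Section IV specializes them to a rectenna model. Sections V and VI contain open questions and conclusions. The proofs are in the Appendices.

*Notations*: We identify $\mathbb C$ with $\mathbb R^2$ and write radial functions as functions of the radius. Polynomials in $|y|^2$ are extended to $\mathbb C^2$ through $y\cdot y=y_1^2+y_2^2$. Differential entropy is $h(\cdot)$, and $I_0,K_0$ are the modified Bessel functions. The positive constants $c,C$ do not depend on $A$. All estimates are for sufficiently large $A$.

## II. System Model, Problem Definition and Preliminaries

Let $\mathbf y=\mathbf x+\mathbf n$, where $\mathbf n\sim\mathcal{CN}(0,2)$ has density $\phi$. Let $g(r)=\sum_{i=0}^d\alpha_ir^{2i}$ be positive, with $d\ge2$ and $\alpha_d>0$. The other coefficients may have any sign. The capacity is
$$\mathsf C=\sup\{I(\mathbf x;\mathbf y):\ \mathbb E|\mathbf x|^2\le P_a,\ \ \mathbb Eg(|\mathbf x|)\ge P_d,\ \ |\mathbf x|\le A\}.\tag{1}$$
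We fix $g$ and $P_a>0$ and let $A\to\infty$. The demand may depend on $A$, subject to
$$\frac{P_d}{\alpha_dA^{2d-2}}\to T\in[0,P_a).\qquad\text{We put}\quad S=P_a-T,\quad \lambda_0=\frac1{S+2}.\tag{2}$$
A fixed demand has $T=0$, and $T>P_a$ is infeasible. The input $\mathcal{CN}(0,P_a)$ delivers $P_G=\sum_i\alpha_i\,i!\,P_a^i$. We call the demand *active* if $\liminf P_d>P_G$.

By [1, Theorem 2], the optimal law $Q$ is unique and is a mixture of uniform laws on finitely many rings. Denote their radii by $0\le r_1<\dots<r_N\le A$ and their probabilities by $p_i$. A ring of radius $r$ produces the output density
$$f_r(R)=\frac1{2\pi}e^{-(r^2+R^2)/2}I_0(rR)\asymp\frac{e^{-(r-R)^2/2}}{\sqrt{1+rR}}.\tag{3}$$
Hence $h_A:=h(f_A)=\ln A+O(1)$. The optimal output density $f=\phi*Q$ satisfies
$$\nabla\ln f(y)=\mathbb E[\mathbf x|y]-y,\qquad\nabla^2\ln f(y)=\mathrm{Cov}(\mathbf x|y)-I.\tag{4}$$

Let $\tilde g$ be the even polynomial with $\phi*\tilde g=g$. Given $\lambda,\mu\ge0$ and $K=h(f)-\lambda P_a+\mu P_d$, define
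$$U=K+\lambda r^2-\mu g,\qquad V=K+\lambda(r^2-2)-\mu\tilde g,\qquad L=\ln f+V.\tag{5}$$
The optimality condition of [1, Theorem 2] states that, for suitable $\lambda,\mu$,
$$\Psi:=\phi*L=\phi*\ln f+U\ge0\ \text{ on }[0,A],\qquad\Psi(r_i)=0.\tag{6}$$
Finally, for the radial functions $\ell$ used below, $\phi*\ell$ is an even entire function of the radius, and
$$|\phi*\ell(x+i\tau)|\le e^{\tau^2/2}\,\phi*|\ell|(x).\tag{7}$$

## III. Main Results

We first characterize the capacity. Define
$$Z(\lambda,\mu)=\int_{|y|\le A/2}e^{-\lambda(|y|^2-2)+\mu\tilde g(|y|)}dy+e^{h_A-\lambda A^2+\mu g(A)}.\tag{8}$$

**Theorem 1.** *Under (2), $\mathsf C\to\ln(1+S/2)$ and*
$$\mathsf C=\min_{0\le\lambda,\mu\le1}\{\ln Z(\lambda,\mu)+\lambda P_a-\mu P_d\}-\ln2\pi e+O(e^{-cA^2}).\tag{9}$$
*For fixed $P_d>P_G$,*
$$\mathsf C=\ln\Big(1+\frac{P_a}2\Big)-\frac{P_d-P_G}{\alpha_dA^{2d}}\Big(\frac{A^2}{P_a+2}-(2d+1)\ln A+O(1)\Big).\tag{10}$$

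*Proof*: See Appendix B.

**Theorem 2.** *Under (2), $cA^2\le N\le CA^2$.*

*Proof*: See Appendix C.

To locate the rings, let
$$v(s)=\lambda_0(s^2-s^{2d}),\qquad s_*=d^{-1/(2d-2)},\qquad v_*=v(s_*),\qquad k(s)=\sqrt{v_*-v(s)}.\tag{11}$$
The point $s_*$ maximizes $v$. Put $s_0=1$. As long as $s_j>s_*$, let $s_{j+1}$ be the unique solution in $(0,s_j)$ of
$$v(s_{j+1})-v(s_j)=\tfrac12(s_j-s_{j+1})^2.\tag{12}$$
Also put
$$S_d=\frac{2(d-1)s_*^2}{d(1-s_*)^2}-2.\tag{13}$$

**Theorem 3.** *Let the demand be active. Then $r_N=A$ and $\limsup r_{N-1}/A\le s_1$. If $S\le S_d$, then $s_1\le s_*$. If $S>S_d$, the sequence $s_j$ is infinite and decreases to $s_*$, and for every fixed $j$,*
$$r_{N-j}/A\to s_j,\qquad A^{-2}\ln p_{N-j}\to-v(s_j).$$

*Proof*: See Appendix D.

**Theorem 4.** *For every $\delta>0$ there is $S(\delta,d)$ with the following property. If the demand is active and $S\ge S(\delta,d)$, then for large $A$ and all $s\in[0,1]$,*
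$$\Big|\#\{i:r_i\le sA\}-\frac{A^2}{2\pi}\int_0^{\min(s,s_*)}k(t)\,dt\Big|\le\frac{\delta A^2}{\sqrt S}.\tag{14}$$

*Proof*: See Appendix E.

**Remark 1.** Since $k$ is proportional to $(S+2)^{-1/2}$, (14) determines $N$ with a relative error that vanishes as $S\to\infty$. The constant does not depend on the coefficients of $g$, or on the value of a fixed demand $P_d>P_G$.

## IV. Application

The fourth-order rectenna model leads in [1] to an inner bound on the rate-power region of the form (1) with $d=2$. Here $P_G=2\alpha_2P_a^2+\alpha_1P_a+\alpha_0$ and $s_*=1/\sqrt2$. For a fixed $P_d>P_G$, the results read as follows.

- The capacity loss is asymptotic to $(P_d-P_G)/(\alpha_2(P_a+2)A^2)$.
- The cascade above $A/\sqrt2$ exists if and only if $P_a>1+2\sqrt2$. For $P_a=5$, the value used in the numerical study of [1], its normalized radii are approximately $1,\ 0.734,\ 0.714,\dots$
- As $A\to\infty$ and then $P_a\to\infty$,
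$$N\sim\frac{A^2}{6\pi\sqrt{2P_a}},$$
and the normalized radii have a limiting density proportional to $1-2s^2$ on $[0,1/\sqrt2]$.

## V. Discussion and Future Works

- We have not proved that $N/A^2$ converges at a fixed SNR. Theorem 2 bounds this ratio at every SNR, and Theorem 4 identifies it only as $S\to\infty$.
- The endpoint $T=P_a$ is not covered.
- Saturating and phase-dependent harvesters, proposed for study in [1], lie outside the polynomial model treated here.

## VI. Conclusions

Under an active delivered power constraint, a finite amplitude causes a polynomial loss of capacity rather than an exponentially small one. We determined this loss and showed that the optimal input has $\Theta(A^2)$ rings. At high SNR, all but a vanishing fraction of them lie inside the maximum of the Lagrangian cost, and isolated rings connect this region to the peak.

## VII. Guide on Using Appendices

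Appendix A collects the lemmas shared by the proofs. Appendices B to E prove Theorems 1 to 4, in that order.

## Appendix A: Lemmas

Let $\lambda,\mu$ be the multipliers in (6), and put $\kappa=\mu\alpha_dA^{2d-2}$.

**Lemma 1.** *We have $\mathsf C\to\ln(1+S/2)$, $\lambda\to\lambda_0$, $K=O(1)$ and $\kappa\le\lambda_0+o(1)$.*

*Proof*: For any law $Q'$ on $|x|\le A$, Gibbs' inequality and (6) give $h(\phi*Q')\le\int U\,dQ'$, that is,
$$h(\phi*Q')+\lambda(P_a-\mathbb E_{Q'}|\mathbf x|^2)+\mu(\mathbb E_{Q'}g-P_d)\le h(f)\le\ln\pi e(P_a+2).$$
On-off keying with amplitude $A$ and a power in $(T,P_a)$ shows that $\lambda$ and $\kappa$, and hence $K$, are bounded. The ring of radius $A$ gives $U(A)\ge h_A>0$, so $\kappa\le\lambda+o(1)$. Since $g\ge0$, a truncated Gaussian input of any fixed power $S'$ now gives
$$\ln\pi e(S'+2)+\lambda(S-S')\le h(f)+o(1).\tag{15}$$

For the converse, fix $\epsilon\in(0,1)$. The event $\mathcal E=\{|\mathbf x|>\epsilon A\}$ has probability $O(A^{-2})$. The delivered power constraint implies $\mathbb E[|\mathbf x|^2;\mathcal E]\ge T-\epsilon^2P_a-o(1)$. Conditioning on the indicator of $\mathcal E$ therefore gives $h(f)\le\ln\pi e(S+2+\epsilon^2P_a)+o(1)$.

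Thus $h(f)\to\ln\pi e(S+2)$. By (15), every limit point of $\lambda$ equals the derivative of $\ln(S'+2)$ at $S'=S>0$. ∎

Consequently, the coefficients of $A^{-2}U(As)$ and $A^{-2}V(As)$ differ by $o(1)$ from those of $\lambda_0s^2-\kappa s^{2d}$. Moreover, $U(r)$ and $V(r)$ are at least $\lambda_0r^2/2-C$ on $[0,A/2]$.

**Lemma 2.**

(a) *$N\le CA^2$, and $N\le50A^2$ if $\lambda_0\le1/4$.*

(b) *$Q\{||x|-r_i|\le1\}\le C(1+r_i)e^{-U(r_i)}$.*

(c) *$Q\{A/4<|x|<A\}\le e^{-cA^2}$.*

(d) *For an active demand, $r_N=A$, $p_N\ge cA^{-2d}$, $\kappa\to\lambda_0$ and $r_{N-1}\le(1-c)A$.*

*Proof*: (a) We have $-C-(|y|+A)^2/2\le\ln f(y)\le-(|y|-A)_+^2/2$. For $t>1$ it follows that
$$\Psi(tA)\le(\lambda_0t^2-(t-1)^2/2+o(1))A^2.$$
As $\lambda_0<1/2$, this is below $-1$ for some fixed $t$, and $t=4$ suffices when $\lambda_0\le1/4$. Jensen's formula on $|z-tA|\le2tA$ and (7) give $N\ln2\le(2t^2+o(1))A^2$.

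(b) By (4), $\ln f+|y|^2/2$ is convex, so $\phi*\ln f\ge\ln f-1$. Hence $f(r_i)\le e^{1-U(r_i)}$. Now apply (3).

(c) If $\kappa\le3\lambda_0/4$, then $U\ge cA^2$ on $[A/4,A]$ and (b) applies. Otherwise $U'(A)\le(-\lambda_0+o(1))A$. By (4), $\Psi'(r)\le A-r+U'(r)<0$ on some interval $[(1-c)A,A]$, which therefore contains no radius other than possibly $A$. On $[A/4,(1-c)A]$ we again have $U\ge cA^2$.

(d) By (c), $P_d\le\int_{|x|\le A/4}g\,dQ+Q\{|x|=A\}g(A)+o(1)$. By (b), $Q$ has uniform Gaussian tails on $|x|\le A/4$, so the integral is bounded. If $T>0$, then $P_d\to\infty$. If $T=0$, the divergence of $f$ from $\mathcal{CN}(0,P_a+2)$ tends to zero by Lemma 1. Then $Q$ converges weakly to $\mathcal{CN}(0,P_a)$, and the integral tends to $P_G$.

In both cases $Q\{|x|=A\}\ge c/g(A)$. Part (b) gives $U(A)=O(\ln A)$, so $\kappa\to\lambda_0$. The last claim follows from the proof of (c). ∎

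The next lemma constructs a positive input measure whose output is almost exactly $e^{-V}$.

**Lemma 3.** *Let $\lambda_0\le\bar\lambda<1/2$, $\gamma=1/2-\bar\lambda$ and $\Gamma=8/\gamma$. Fix $\rho>0$ such that $\lambda_0\rho^{2d-2}$ is sufficiently small in terms of $d$ and $\bar\lambda$. There is an even entire function $q$, bounded by $e^{CA^2}$ on $|z|\le2A$, such that*
$$c\,e^{-V(r)-\Gamma V'(r)^2}\le q(r)\le Ce^{-V(r)},\qquad0\le r\le\Gamma\rho A.\tag{16}$$
*Moreover, if $\tilde Q$ has density $q$ on $|x|\le\Gamma\rho A$ and $\tilde f=\phi*\tilde Q$, then*
$$|\tilde fe^V-1|\le e^{-\rho^2A^2}\quad\text{on }|y|\le\rho A.\tag{17}$$

*Proof*: Put $B=\Gamma\rho A$. The smallness assumption ensures $\|\nabla^2V\|\le1-\gamma$ on the ball of radius $4B/\gamma$ in $\mathbb C^2$. For $x=(r,0)$, let $W(z)=(z-x)\cdot(z-x)/2-V(z)$ and
$$q(r)=\int_{|t|\le2B/\gamma}\phi(t)e^{-V(x+it)}dt=\frac1{2\pi}\int_{|t|\le2B/\gamma}e^{W(x+it)}dt.$$
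This function is even and entire, and it has the stated growth.

For real $u,t$ in the relevant ball, $\operatorname{Re}W(u+it)\le W(u)-\gamma|t|^2/2$. For $0\le r\le B$, strong convexity gives a real critical point $u_0$ of $W$ on the first axis, with
$$|u_0-x|\le B/\gamma,\qquad0\le W(x)-W(u_0)\le V'(r)^2/2\gamma\le B^2/2\gamma.$$
Shift the contour in the first coordinate from $x$ to $u_0$. On the connecting segments the integrand is at most $e^{W(u_0)-3B^2/2\gamma}$. The third derivatives of $W$ are $O(1/A)$, so dominated convergence gives, uniformly in $r$,
$$q(r)=e^{W(u_0)}\big((\det\nabla^2W(u_0))^{-1/2}+o(1)\big).$$
Since $q(r)$ is real and $W(x)=-V(r)$, (16) follows.

Now let $|y|\le\rho A$. With $\zeta=x-y+it$, the value $\tilde f(y)$ is the integral of $(2\pi)^{-2}e^{-|\zeta|^2/2-V(y+\zeta)}$ over a set containing the ball $|\zeta|\le B/2$. By the mean value property, this ball contributes $e^{-V(y)}(1+O(B^2e^{-B^2/8}))$. On the rest of the set $|y|\le\gamma|\zeta|/4$, so
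$$|V(y+\zeta)-V(y)|\le|y||\zeta|+(1-\gamma)|\zeta|^2/2\le(1/2-\gamma/4)|\zeta|^2.$$
This part contributes $e^{-V(y)}O(B^2e^{-\gamma B^2/16})$, which proves (17). ∎

**Lemma 4.** *Let $H$ be even and entire, with $|H(z)|\le2e^{\tau|\operatorname{Im}z|+\epsilon(\operatorname{Im}z)^2/2}$ and $0\le\epsilon\le1/2$. Put $\zeta^2=(y+i\mathbf n)\cdot(y+i\mathbf n)$ and $\ell(y)=\mathbb EH(\zeta)$. Then $H=\phi*\ell$ and*
$$|\operatorname{Im}\zeta|\le|\mathbf n|,\qquad\big||\operatorname{Re}\zeta|-|y|\big|\le|\mathbf n|,\qquad|\ell|\le C(1+\tau)e^{\tau^2/(2-2\epsilon)}.$$

*Proof*: The first two bounds follow from $\operatorname{Re}\zeta^2=|y|^2-|\mathbf n|^2$ and $|\zeta|^2\le|y|^2+|\mathbf n|^2$. The third follows by integration. The identity is the mean value property for the standard Gaussian measure on $\mathbb C^2$. ∎

## Appendix B: Proof of Theorem 1

The limit of $\mathsf C$ is in Lemma 1.

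*Converse.* Take any $(\hat\lambda,\hat\mu)\in[0,1]^2$. Define $\hat U,\hat V$ as in (5), with constant $\hat K=\ln Z(\hat\lambda,\hat\mu)$. Then $|\hat K|\le A^C$, and
$$\hat f=e^{-\hat V}1_{\{|y|\le A/2\}}+e^{h_A-\hat U(A)}f_A$$
is a probability density. Its second term gives $-\ln\hat f(y)\le(A+|y|)^C$ everywhere, and its first gives $-\ln\hat f\le\hat V$ on $|y|\le A/2$.

It follows that $-\phi*\ln\hat f-\hat U$ is at most $e^{-cA^2}$ on $[0,A/4]$, at most $A^C$ on $(A/4,A)$, and at most $0$ at $A$. By Lemma 2(c), uniformly in $(\hat\lambda,\hat\mu)$,
$$h(f)\le-\int f\ln\hat f\le\ln Z(\hat\lambda,\hat\mu)+\hat\lambda P_a-\hat\mu P_d+e^{-cA^2}.\tag{18}$$

*Tightness.* Apply Lemma 3 with $\rho$ so small that also $\Gamma\rho\le1/4$. Put $p=e^{h_A-U(A)}\le1$. Let $Q^+$ be $\tilde Q$ together with a ring of radius $A$ and mass $p$, and let $f^+=\tilde f+pf_A$. For $\mathcal J(u)=\int u(\ln u+V-1)$, (6) gives
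$$1+\mathcal J(f^+)=\int\Psi\,dQ^++\int\Big(f^+\ln\frac{f^+}f-f^++f\Big)\ge\int\big(\sqrt{f^+}-\sqrt f\big)^2.$$

We have $\mathcal J(pf_A)=-p$. By (16), $\tilde f(y)\le Ce^{-c|y|^2}$, so (17) gives $\mathcal J(\tilde f)=-\int_{|y|\le A/2}e^{-V}+O(e^{-cA^2})$. Since $\ln(1+t)\le\sqrt t$, the value $\mathcal J(f^+)$ exceeds the sum of these two by at most $2\int(\tilde ff_A)^{1/2}\le e^{-cA^2}$. Hence
$$0\le\int\big(\sqrt{f^+}-\sqrt f\big)^2\le1-e^{-K}Z(\lambda,\mu)+e^{-cA^2}.$$
At $(\lambda,\mu)$, (18) reads $K\le\ln Z(\lambda,\mu)+e^{-cA^2}$. Therefore $K=\ln Z(\lambda,\mu)+O(e^{-cA^2})$, which proves (9). We also obtain, for some $c_0>0$,
$$\|f^+-f\|_1\le e^{-c_0A^2}.\tag{19}$$

*Expansion.* Let $P_d>P_G$ be fixed and put $\theta=(P_d-P_G)/g(A)$. Write (8) as $Z=Z_0+e^z$, where $z=h_A-\lambda A^2+\mu g(A)$. For any pair with $\lambda\to\lambda_0$ and $\kappa\le\lambda_0+o(1)$, Taylor's formula in $\mu$ gives
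$$\ln Z_0=\ln(\pi/\lambda)+2\lambda+\mu P_G+O(\mu|\lambda-\lambda_0|+\mu^2+e^{-cA^2}).$$
Substitute $\mu=(\lambda A^2+z-h_A)/g(A)$. The expression minimized in (9), less $\ln\pi e(P_a+2)$, becomes
$$-\theta(\lambda_0A^2-h_A)+\Big[\frac\lambda{\lambda_0}-1-\ln\frac\lambda{\lambda_0}+O(A^{2-2d}|\lambda-\lambda_0|)\Big]+\Big[\ln\Big(1+\frac{e^z}{Z_0}\Big)-\theta z\Big]+O(A^{-2d}).$$
At the true multipliers, $z\le K=O(1)$. The first bracket is then at least $-CA^{4-4d}\ge-CA^{-2d}$, and the second is at least $\theta\ln g(A)-CA^{-2d}$. Both bounds are attained up to $O(A^{-2d})$ at $\lambda=\lambda_0$, $z=-\ln g(A)$. Since $h_A+\ln g(A)=(2d+1)\ln A+O(1)$, (10) follows. ∎

## Appendix C: Proof of Theorem 2

The upper bound is Lemma 2(a). For the lower bound, keep the notation of Appendix B, fix $0<\delta\le\rho$, and let
$$H(r)\propto\prod_{i=1}^N\Big(\cos\frac{\pi r}{\delta A}-\cos\frac{\pi r_i}{\delta A}\Big)^2,\qquad\max_{\mathbb R}H=1.$$
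This trigonometric polynomial has exponential type $\tau=2\pi N/(\delta A)=O(A)$. By Bernstein's inequality, $H\ge1/2$ on a subinterval of $[0,\delta A]$ of length $c/A$. Thus (16) gives $\int H\,d\tilde Q\ge e^{-C\delta^2A^2}$, with $C$ independent of $\delta$.

On the other hand, $\int H\,dQ=0$. Lemma 4 and (19) give
$$\int H\,d\tilde Q\le\int H\,d(Q^+-Q)=\int\ell\,(f^+-f)\le C(1+\tau)e^{\tau^2/2-c_0A^2}.$$
For small $\delta$ this forces $\tau\ge\sqrt{c_0}A$, and so $N\ge cA^2$. ∎

## Appendix D: Proof of Theorem 3

Put $t_i=r_i/A$ and $w_i=-A^{-2}\ln p_i$. By (4), $\phi*\ln f=\ln f+O(A)$ on $[0,A]$. Together with (3) and Lemma 2, this gives, uniformly on $[0,1]$,
$$A^{-2}\Psi(As)=v(s)-\min_i\{w_i+\tfrac12(s-t_i)^2\}+o(1),\qquad w_i\ge v(t_i)-o(1).\tag{20}$$

*The recursion.* Let $F(s,t)=v(t)+(t-s)^2/2-v(s)$. It is strictly convex in $s$, because $v''<1$. The quotient $F(s,t)/(t-s)$ is concave in $t\ge0$, because $v'''\le0$.

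If $s_j>s_*$, then $F(\cdot,s_j)$ is positive at $0$ and vanishes at $s_j$ with positive slope. Hence $s_{j+1}$ is well defined, and $F(\cdot,s_j)<0$ exactly on $(s_{j+1},s_j)$. In particular, $s_1>s_*$ if and only if $F(s_*,1)>0$, which is the condition $S>S_d$.

Under this condition, concavity of the quotient gives $F(s_*,t)>0$ for all $t\in[0,1]\setminus\{s_*\}$. So every $s_j$ exceeds $s_*$. Dividing (12) by $s_j-s_{j+1}$ shows that $v'$ vanishes at the limit, which is therefore $s_*$.

*Gaps.* Let $\mathrm P_j$ be the statement that some ring has $t_i\to s_j$ and $w_i\to v(s_j)$. Lemma 2(d) gives $\mathrm P_0$. By (20), $\mathrm P_j$ implies
$$\Psi(As)\ge cA^2\quad\text{on compact subsets of }(s_{j+1},s_j).\tag{21}$$
With Lemma 2(d), the case $j=0$ proves the first assertion of the theorem.

*Induction.* Assume $S>S_d$ and $\mathrm P_j$, and fix $s\in(s_*,s_{j+1})$. Since $\Psi(As)\ge0$, some ring satisfies $w_i+(s-t_i)^2/2\le v(s)+o(1)$. Any limit point $t$ of its normalized radius has $F(s,t)\le0$. We exclude three ranges.

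- If $s_*\le t<s$, then $v(t)>v(s)$. If $t<s_*$, then $F(s,t)>F(s_*,t)>0$.
- The interval $(s_{j+1},s_j)$ is excluded by (21).
- On $[s_j,1]$, concavity of the quotient gives $F(s,t)>0$, since this holds at both ends.

So $t\in[s,s_{j+1}]$, and the limit points of $w_i$ lie in $[v(s_{j+1}),v(s)]$. Letting $s\uparrow s_{j+1}$ proves $\mathrm P_{j+1}$.

*One ring at each level.* Let $j\ge1$, and let $r$ be a critical point of $\Psi$ with $|r/A-s_j|\le\epsilon$. Let $Y=(r,0)+\mathbf n$, and draw $X$ from the posterior of $Q$ given the output $Y$. By (4),
$$|\mathbb EX|=r-U'(r)=A(s_j-v'(s_j)+O(\epsilon)).$$
The number $s_j-v'(s_j)$ lies strictly between $s_j$ and $s_{j-1}$, because $v'(s_j)<0$ and $\partial_sF(s_j,s_{j-1})<0$. By (21), for small $\epsilon$, we get $|X-\mathbb EX|\ge cA$ almost surely.

Put $\sigma=\mathbb E\operatorname{tr}\mathrm{Cov}(X|Y)$. The Jacobian of $\mathbb E[X|Y]$ is $\mathrm{Cov}(X|Y)$. The Gaussian inequality $\mathbb E|u-\mathbb Eu|\le C\,\mathbb E|\nabla u|$ therefore gives
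$$cA\le\mathbb E\big|X-\mathbb E[X|Y]\big|+\mathbb E\big|\mathbb E[X|Y]-\mathbb EX\big|\le\sqrt\sigma+C\sigma.$$
Hence $\Psi''(r)=\Delta\Psi(r)=\sigma-2+\Delta U(r)>0$, since $\Delta U=O(1)$. Every critical point in this interval is a strict local minimum, so there is at most one. Interior radii are critical points, which completes the proof. ∎

## Appendix E: Proof of Theorem 4

We use Lemma 3 with $\bar\lambda=1/4$ and a large absolute constant $\rho$, fixed in Step 3. We then choose, in this order, $\epsilon$ small, $\lambda_0$ small and $A$ large. In particular $S>S_d$. Constants $C$ that multiply $\lambda_0$ or its powers depend only on $d$.

### Step 1: The output is close to $e^{-V}$

Define
$$\tilde L=\ln\frac f{\tilde f},\qquad\tilde\Psi=\phi*\tilde L,\qquad\omega=\frac{f-\tilde f}{\tilde L}=\int_0^1f^\theta\tilde f^{1-\theta}d\theta.$$
Both $|L|$ and $|\tilde L|$ are at most $(A+|y|)^C$, and $|L-\tilde L|\le2e^{-\rho^2A^2}$ on $|y|\le\rho A$.

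The functions $e^{|y|^2/2}f$ and $e^{|y|^2/2}\tilde f$ are log-convex, so $\ln\omega+|y|^2/2$ is convex. Also $\tilde f/(1+|\tilde L|)\le\omega\le\max(f,\tilde f)$. Since $|v'|,|v''|\le C\lambda_0$ on $[0,\Gamma\rho]$, Lemmas 2(b) and 3 show that $\tilde Q$ has mass at most $e^{C\lambda_0A^2}$ and that
$$\ln q(As)\ \text{ and }\ \ln\omega(As)\ \text{ equal }\ -A^2\big(v(s)+O(\lambda_0^2)\big),\qquad0\le s\le\rho.\tag{22}$$

Let $\mathbb D=\{|x|\le s_*A\}$ and $\nu=Q-\tilde Q$. By (6), $\int_{\mathbb D}\Psi\,d\nu\le0$. Hence $\int_{\mathbb D}L(f-\tilde f)$ is at most $\iint|L(y)|\phi(y-x)\,d|\nu|(x)\,dy$, taken over pairs on opposite sides of $\partial\mathbb D$. By Lemma 2(b) and (16), this is at most
$$\max_{0\le t\le\Gamma\rho}e^{-A^2(v(t)+(t-s_*)^2/2-o(1))}=e^{-A^2(v_*-o(1))}.$$
The same bound therefore holds for $\int_{\mathbb D}\tilde L^2\omega$ and for $\int_{\mathbb D}L^2e^{-V}$.

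Every derivative of $L$ of fixed order is at most $A^C$ on $|y|\le2A$, because the derivatives of $\ln f+|y|^2/2$ are posterior cumulants. Interpolating on unit discs between the $L^2$ norm and derivatives of high order gives, for each fixed multi-index $\beta$,
$$|\partial^\beta L(y)|\le e^{-A^2(k(s)^2/2-o(1))},\qquad s=|y|/A\le s_*.\tag{23}$$

Put $\eta=\lambda_0$. For $y=(R,0)$ with $\eta/2\le R/A\le s_*-\eta/2$, and for fixed $z\in\mathbb R^2$, (23) gives
$$\mathbb E\big[e^{z\cdot(\mathbf x-y+\nabla V(y))}\,\big|\,y\big]=e^{|z|^2/2+z\cdot\nabla V(y)}\frac{f(y+z)}{f(y)}=e^{z\cdot(I-\nabla^2V(y))z/2}+o(1).$$
So the posterior law of $|\mathbf x|-(R-V'(R))$ is asymptotically a nondegenerate Gaussian. The centres $R-V'(R)$ cover $[\eta A,(s_*-\eta)A]$. Therefore
$$\text{every point of }[\eta A,(s_*-\eta)A]\text{ is within }o(1)\text{ of a radius.}\tag{24}$$

### Step 2: The lower bound

Let $J=[sA,(s+\epsilon)A]$ with $2\epsilon\le s\le s_*-2\epsilon$, and let $n_J$ count the radii within $\epsilon^2A$ of $J$. Let $B(r)\propto\prod\sin^2(\pi(r-r_i)/\epsilon A)$, the product being over these radii, with $\max B=1$. Its type is $\tau=2\pi n_J/(\epsilon A)$. We claim that
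$$\tau^2\ge A^2(k(s)^2-C\epsilon\lambda_0).\tag{25}$$
As $k^2\le\lambda_0$, we may assume $\tau\le\sqrt{\lambda_0}A$.

Let $\chi_J$ be the convolution of $1_J$ with the real Gaussian density of variance $1/\epsilon$, and put $H(r)=(B\chi_J)(r)+(B\chi_J)(-r)$. Then $\int H\,dQ\le2e^{-\epsilon^5A^2/2}$. Bernstein's inequality and (22) give $\int H\,d\tilde Q\ge e^{-A^2(v(s)+C\epsilon\lambda_0)}$.

Write $H=\phi*\ell$ by Lemma 4. We have $|\chi_J(x+iy)|\le e^{\epsilon y^2/2-\epsilon\operatorname{dist}(x,J)^2/2}$. Splitting the expectation in Lemma 4 at $|\mathbf n|=\epsilon A/2$ shows that $|\ell|\le e^{-c\epsilon^3A^2}$ at radii more than $\epsilon A$ from $J$. At the remaining radii, (22) and (23) give $|f-\tilde f|\le e^{-A^2(v(s)+k(s)^2/2-C\epsilon\lambda_0)}$. Substituting these bounds and the bound on $|\ell|$ from Lemma 4 into $\int H\,d(\tilde Q-Q)=\int\ell(\tilde f-f)$ proves (25).

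Summing over windows separated by $3\epsilon^2A$ gives, for $0\le s<s'\le s_*$,
$$\#\{i:sA<r_i\le s'A\}\ge\frac{A^2}{2\pi}\int_s^{s'}k-C\sqrt{\epsilon\lambda_0}\,A^2.\tag{26}$$
It remains to prove the matching upper bound on $N$.

### Step 3: A Hilbert space of entire functions

Let $\mathcal K$ consist of the functions $H=\phi*\ell$, with $\ell$ real and radial and $\|H\|^2=\int\ell^2\omega<\infty$. They are entire in $a=r^2$, and $H$ determines $\ell$. Apply (7) and the Cauchy–Schwarz inequality, using (22) on $|y|\le\rho A$ and $\omega(y)\ge\omega(0)e^{-|y|^2/2}$ elsewhere. For $\|H\|\le1$ and $|x|\le2A$ we obtain
$$\ln|H(x+i\tau)|\le\tfrac12\tau^2+\tfrac12A^2\big(v(x/A)+C\lambda_0^2\big).\tag{27}$$

**Lemma 5.** *If $H\in\mathcal K$ vanishes at $r_0>0$, then $\|H/(a-r_0^2)\|\le C\|H\|/r_0$, with $C$ absolute.*

*Proof*: Put $u=e^{-R^2/2}\ell$ and $\Phi=R^2+\ln\omega$, so that $\Phi'\ge0$ and $\Phi''\ge1$. Then
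$$H(r)=e^{-r^2/2}\int_0^\infty I_0(rR)uR\,dR,\qquad\|H\|^2=2\pi\int_0^\infty u^2e^\Phi R\,dR.$$
Apply the radial resolvent $(\Delta-r_0^2)^{-1}$:
$$\tilde u(R)=-K_0(r_0R)\int_0^RI_0(r_0t)u(t)t\,dt-I_0(r_0R)\int_R^\infty K_0(r_0t)u(t)t\,dt.$$
Since $H(r_0)=0$, the integral $\int_0^R$ may be replaced by $-\int_R^\infty$. We make this replacement when $\Phi'(R)\ge2r_0$.

Use $I_0(z)\le Ce^z/\sqrt z$ and $K_0(z)\le Ce^{-z}/\sqrt z$. As maps from $|u|e^{\Phi/2}\sqrt R$ to $|\tilde u|e^{\Phi/2}\sqrt R$, the two terms have kernels at most $(C/r_0)e^{\varphi(R)-\varphi(t)}$, with $\varphi=\Phi/2\mp r_0R$. On the ranges of integration $\varphi'(R)(t-R)\ge0$, so the kernels are at most $(C/r_0)e^{-(t-R)^2/4}$. Young's inequality gives the norm bound.

By the resolvent identity, $\tilde u$ represents $H/(r^2-r_0^2)$ for $r<r_0$, and hence everywhere. ∎

**Lemma 6.** *Take $n\le101A^2$ nodes, with repetitions allowed, in a subinterval of $0\le a\le A^2$. Let $G$ be entire in $a$, with $|G|\le M$ within distance $\delta A^2$ of that subinterval, where $\delta\le1$ is fixed. Let $\mathcal IG$ be its Hermite interpolating polynomial, and let $\chi$ be a product of boundedly many factors $a-a'$ with $a'\in[0,A^2]$. Then, with $C_0$ absolute,*
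$$\|\chi\,\mathcal IG\|\le M(C_0\rho^2/\delta)^ne^{C\lambda_0A^2}.$$

*Proof*: By Cauchy's formula, the Newton coefficient of order $j$ is at most $2M\delta^{-1}(\delta A^2)^{-j}$. The formula of Lemma 4 also applies to polynomials. It represents a product of $j\le102A^2$ factors $a-a'$ as $\phi*\ell$, with $|\ell(y)|\le\mathbb E(|y|^2+|\mathbf n|^2+A^2)^j$. As $\omega\le f+\tilde f$, Gaussian moment bounds show that this product has norm at most $(C_0\rho^2A^2)^je^{C\lambda_0A^2}$. Summing over $j$ completes the proof. ∎

From now on the *nodes* are the numbers $a_i=r_i^2$, counted twice if $0<r_i<A$ and once otherwise. Let $n\le2N$ be their number. By (6), $\Psi$ vanishes at the nodes.

For large $\rho$, (7) gives $|\Psi-\tilde\Psi|\le e^{-\rho^2A^2/4}$ on $|a|\le2A^2$. By Lemmas 2(a) and 6, we can fix $\rho$ so that
$$\|\mathcal I(\Psi-\tilde\Psi)\|\le e^{-A^2}\tag{28}$$
for interpolation at the nodes and at most one further point of $[0,A^2]$.

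Let $\mathcal N\subset\mathcal K$ be the subspace vanishing at the nodes, and let $\mathcal H=\mathcal N^\perp$. The latter has dimension $n$. Its elements are $H=\phi*(u/\omega)$, where $u$ is a combination of the $f_{r_i}$ and, for interior radii, their derivatives in $r_i$.

Since $\tilde\Psi+\mathcal I(\Psi-\tilde\Psi)\in\mathcal N$, we have the approximate quadrature formula
$$\Big|\int H\,d(Q-\tilde Q)\Big|=|\langle H,\tilde\Psi\rangle|\le e^{-A^2}\|H\|,\qquad H\in\mathcal H.\tag{29}$$

Moreover, *a nonzero $H\in\mathcal H$ has at most $n-1$ zeros in $a\ge0$, counted with multiplicity.* This follows from the rule of signs of Descartes and Laguerre [15]. Indeed, up to positive factors, the coefficients of $e^{R^2/2}u$ in powers $R^{2j}$ are $\sum_i(\beta_i+\beta_i'j)a_i^j$, with $n$ terms in all. They have at most $n-1$ sign changes, and so does $u$. Hence $j\mapsto\int_0^\infty R^{2j+1}e^{-R^2/2}(u/\omega)\,dR$ has at most $n-1$ real zeros $j\ge0$. At integers $j$, these integrals are positive multiples of the coefficients of $e^{a/2}H$, which proves the claim.

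### Step 4: Propagation and counting

Let $m(x)=\sup\{|H(x)|:H\in\mathcal N,\ \|H\|\le1\}$. We carry a lower bound on $m$ from $s_*A$ towards the origin, and then count zeros.

**Lemma 7.** *Suppose that $0\le b\le C\lambda_0$ and $m(x)\ge\Psi(x)e^{A^2(v_*-b)/2}$ on $[0,s_*A]$. Then*
$$N\le\frac{A^2}{2\pi}\int_0^{s_*}\sqrt{k(s)^2+b+\epsilon\lambda_0}\,ds+C\epsilon\sqrt{\lambda_0}\,A^2.$$

*Proof*: *(i) Local comparison.* For an interior radius $r_j$, define $\mathcal N_j$ and $m_j$ like $\mathcal N$ and $m$, but with $a_j$ counted once. Write $\mathcal N_j=\mathcal N\oplus\mathbb RG_j$, where $G_j\in\mathcal H$ is a unit vector. Then $m_j^2=m^2+G_j^2$. The $n-1$ prescribed zeros of $G_j$ are its only zeros in $a\ge0$. We choose its sign so that $G_j\ge0$ on $[r_j,A]$ and $G_j\le0$ elsewhere.

Division by $a-a_j$ maps $\mathcal N$ into $\mathcal N_j$. Multiplication by $(a-a_i)/(a-a_j)=1+(a_j-a_i)/(a-a_j)$ maps $\mathcal N_i$ into $\mathcal N_j$. For $x,r_i$ within unit distance of $r_j\ge\eta A/2$, Lemma 5 therefore gives
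$$m(x)\le C|x-r_j|\,m_j(x),\qquad|x^2-a_i|\,m_i(x)\le(1+C|r_i-r_j|)\,|x^2-a_j|\,m_j(x).$$
So there is an absolute constant $D>0$ such that, for $x,r_i$ within $10D$ of $r_j$,
$$|G_j(x)|\ge\frac{m(x)}2,\qquad\frac1{1.1}\le\frac{|x-r_i|\,|G_i(x)|}{|x-r_j|\,|G_j(x)|}\le1.1.\tag{30}$$
Here the ratio is taken away from the radii.

*(ii) One step.* By (24), select radii $x_l=\eta A+lD+o(1)$ up to $(s_*-\eta)A$. Write $G^l$ for the unit vector attached to $x_l$, and put
$$\pi(r)=rq(r),\qquad J_l=\max_{[x_{l-1},x_{l+1}]}|G^l|\,\pi(r).$$
Choose $t>0$ so that $H=G^{l-1}-tG^l$ has a double zero at $A$. This accounts for $n-1$ zeros of $H$. Hence $H\ge0$ on $[x_{l-1},x_l]$ and $H\le0$ on the rest of $[0,\infty)$.

Evaluating this sign condition near $x_{l-1}-D$ and near $x_l+9D$, and using (30), gives $0.8\le t\le3$. On $[x_l,x_{l+2}]$, (30) gives $|G^{l-1}|\le\frac34|G^l|$, so $|H|\ge|G^l|/20$ there. Since $\int H\,dQ=0$ and $\tilde Q\ge0$, (29) yields
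$$\int_{x_l}^{x_{l+2}}|G^l|\,\pi(r)\,dr\le C(J_{l-1}+J_l+e^{-A^2}).$$

The entire function $G^l(r)\pi(r)$ is bounded by $e^{CA^2}$ within distance $A$ of $x_l$. On $[x_l,x_{l+2}]$, its Taylor polynomial of degree $\lceil A^2\rceil$ approximates it and its derivative within $e^{-2A^2}$. By the Markov and Nikolskii inequalities, its derivative on that interval is at most $A^C$ times the last integral, plus $e^{-A^2}$. As $G^l(x_{l+1})=0$, (30) bounds $J_{l+1}$ by a constant times the maximum of this derivative. Thus
$$J_{l+1}\le A^C(J_{l-1}+J_l+e^{-A^2}).\tag{31}$$
There are $O(A)$ steps, so iterating (31) loses only a factor $e^{O(A\ln A)}$.

*(iii) The starting value.* By (21), $\Psi\ge1$ somewhere in $[s_*A,(s_*+\eta)A]$. By (7), $|\Psi|\le e^{C\eta^2A^2}$ on $|z-s_*A|\le10\eta A$. The two-constants theorem gives a point of $[(s_*-3\eta)A,(s_*-2\eta)A]$ where $\Psi\ge e^{-C\lambda_0^2A^2}$.

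By the hypothesis, (22) and (30), the corresponding $J_l$ is at least $e^{-A^2(v_*+b+C\lambda_0^2)/2}$. By (31), for each $l\ge2$ with $x_l\le(s_*-3\eta)A$, there are $G\in\{G^{l-1},G^l\}$ and $x$ within $3D$ of $x_l$ such that
$$\ln|G(x)|\ge A^2\big(v(x/A)-(v_*+b)/2-C\lambda_0^2\big).\tag{32}$$

*(iv) Counting.* On the real axis, the Green function of the strip $|\operatorname{Im}z|<1$ with pole $0$ is $\ln\coth(\pi|x|/4)$, whose integral is $\pi$. So the Green function of a sufficiently long rectangle $|\operatorname{Re}z|<\Lambda(\epsilon)$, $|\operatorname{Im}z|<1$ dominates on the real axis an even, continuous, compactly supported $\psi\ge0$ with $\int\psi\ge\pi-\epsilon$.

Dilate this rectangle by $y_l=A(k(x_l/A)^2+b+\epsilon\lambda_0)^{1/2}$ and centre it at the point $x$ of (32). The function $G$ has double zeros at all but three of the radii. Across the rectangle, $v$ varies by $O(\Lambda\lambda_0^{3/2})$. The Poisson–Jensen formula, (27) and (32) give
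$$2\sum_i\psi\Big(\frac{r_i-x_l}{y_l}\Big)\le\frac{y_l^2}2+\frac{A^2}2\big(k(x_l/A)^2+b+C\Lambda\lambda_0^{3/2}\big)\le y_l^2.$$
Replacing $x$ by $x_l$ here costs $o(A^2)$.

Multiply by $D/y_l$ and sum over $l$. The relative variation of $y_l$ across a rectangle tends to zero with $\lambda_0$. So $\sum_l(D/y_l)\psi((r_i-x_l)/y_l)\ge\pi-2\epsilon$ whenever $\epsilon\le r_i/A\le s_*-\epsilon$. This gives the stated bound for those radii.

For the other radii up to $(s_*+\eta)A$, the same sum is at least $1$, since $\eta\ll\sqrt{\epsilon\lambda_0}$. Only points $x_l$ within $2\epsilon A$ of $0$ or $s_*A$ contribute to it. Summing over these $l$ alone bounds the number of such radii by $C\epsilon\sqrt{\lambda_0}A^2$. By Theorem 3, only $O(1)$ radii remain. ∎

### Step 5: Two applications of Lemma 7

Fix $x\le s_*A$, and interpolate at the nodes and at $x^2$. The function $\tilde\Psi+\mathcal I(\Psi-\tilde\Psi)$ lies in $\mathcal N$ and equals $\Psi(x)$ at $x$. By (28) and $\|\tilde\Psi\|^2=\int\tilde L(f-\tilde f)$, its norm is at most $e^{C\lambda_0A^2}$. So Lemma 7 applies with $b=C\lambda_0$ and gives
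$$N\le C\sqrt{\lambda_0}\,A^2.\tag{33}$$

We use (33) to build a better function. With a smooth radial cutoff, write $L=L_1+L_2$, where $L_1=0$ beyond $(s_*+3\epsilon)A$ and $L_2=0$ up to $(s_*+2\epsilon)A$. Let $\chi=\prod(a-a_i)$, over the nodes with $r_i>(s_*+\epsilon)A$. Its degree is bounded, by Theorem 3. Interpolating at the other nodes and at $x^2$, put
$$H=\chi\cdot\big(\phi*L_1+\mathcal I(\phi*L_2)\big).$$
Then $H\in\mathcal N$ and $|H(x)|\ge\Psi(x)$. We bound its two parts separately.

- Multiplying $\phi*\ell$ by $a$ amounts to applying $(y-\nabla)\cdot(y-\nabla)$ to $\ell$. Hence (22), (23) and the polynomial bounds on the derivatives of $L$ give $\|\chi\cdot(\phi*L_1)\|^2\le e^{-A^2(v_*-C\epsilon\lambda_0)}$.
- Take $\delta=\epsilon^2/16$ in Lemma 6. Every relevant $a$ has a square root within $\epsilon A/4$ of $[0,(s_*+\epsilon)A]$, so (7) gives $|\phi*L_2|\le A^Ce^{-\epsilon^2A^2/4}$ there. By (33), $\|\chi\,\mathcal I(\phi*L_2)\|\le e^{-\epsilon^2A^2/8}$ for small $\lambda_0$.

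Lemma 7 therefore applies with $b=C\epsilon\lambda_0$, and
$$N\le\frac{A^2}{2\pi}\int_0^{s_*}k+C\sqrt{\epsilon\lambda_0}\,A^2.$$
Combining this with (26) on both sides of $sA$, and taking $\epsilon$ small, proves (14). ∎
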